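\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\link}{link}
\newcommand{\Hred}{\widetilde{H}}
\newcommand{\Cred}{\widetilde{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\tL}{\widetilde{L}}

\title{Pure Resolutions of Any Degree Type by Coning Off Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carey's theorem that every sequence of positive
integers is the degree type of a pure resolution of a Stanley-Reisner ideal.
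The proof uses one operation on simplicial complexes, which attaches a cone to
the star of each face of a given size. A single long exact sequence determines
what this operation does to the Betti diagram of the dual Stanley-Reisner
ideal, and the theorem follows by induction from the boundary of a simplex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be any field, and let $R$ be a standard graded polynomial ring over
$\KK$ in finitely many variables. The minimal free resolution of a homogeneous
ideal $I\subset R$ is \emph{pure} if it has the form
\[
0\to R(-c_p)^{\beta_{p,c_p}}\to\dots\to R(-c_1)^{\beta_{1,c_1}}
\to R(-c_0)^{\beta_{0,c_0}}\to I\to 0
\]
with every exponent nonzero. Its \emph{degree type} is then the sequence
$(d_p,\dots,d_1)$ given by $d_j=c_j-c_{j-1}$.

Boij and S\"oderberg \cite{BS} conjectured that all increasing sequences of
shifts occur in pure resolutions of Cohen-Macaulay modules. This was proved by
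Eisenbud, Fl\o ystad and Weyman \cite{EFW} in characteristic zero, and by
Eisenbud and Schreyer \cite{ES} over any field. Squarefree monomial ideals are
much more constrained. Their linear resolutions were studied by Fr\"oberg
\cite{Fro} and by Eagon and Reiner \cite{ER}, and their pure resolutions by
Bruns and Hibi \cite{BH}. Francisco, Mermin and Schweig \cite{FMS}
characterised the lcm lattices which support a pure resolution. Not every
sequence of shifts arises from a squarefree monomial ideal, but Carey showed in
his thesis that every sequence of differences does. The result is also the main
theorem of his paper with Katzman \cite{CK}.

\begin{thm}[{\cite[Theorem 4.7]{Carey}}]\label{Theorem: Main}
Every sequence $\bd=(d_p,\dots,d_1)$ of positive integers is the degree type of
a pure resolution of the Stanley-Reisner ideal of some simplicial complex.
\end{thm}

Our aim is to give a simpler proof. As in \cite{Carey}, the complex we
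construct and its Betti numbers do not depend on $\KK$.

The overall plan is Carey's: start from the boundary of a simplex, and raise the
entries of the degree type one unit at a time, from left to right. In
\cite[Chapter 6]{Carey} each step glues on part of a prism joining the complex
to its barycentric subdivision. Analysing that step takes three deformation
retraction lemmas, a Mayer-Vietoris argument, and a computation of the links in
a barycentric subdivision by the K\"unneth Formula. We replace it with an
operation in which no face has more than one new vertex, so that all the links
can be handled together in one short lemma. The only substantial result we quote
is Hochster's Formula.

Section \ref{Section: Background} fixes notation. Section
\ref{Section: Operations} defines the operation and states its effect on degree
types, Section \ref{Section: Links} computes its links, and Section
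\ref{Section: Proof} deduces Theorem \ref{Theorem: Main}. Section
\ref{Section: Future} comments on the number of variables.

\section{Background Material}\label{Section: Background}

Let $\Delta$ be a simplicial complex on a vertex set $V$ of size $n$. The
\emph{link} of a face $\rho\in\Delta$ is
\[
\link_\Delta\rho=\{F\subseteq V-\rho : F\cup\rho\in\Delta\}.
\]
We write $\Cred(\Delta)$ for the reduced chain complex of $\Delta$ over $\KK$,
in which the empty face has degree $-1$, and $\Hred_j(\Delta)$ for its homology.
A complex is \emph{acyclic} if all of these groups vanish. Cones are acyclic,
and so is the void complex, which has no faces. The complex $\{\emptyset\}$ is
not, since $\Hred_{-1}(\{\emptyset\})=\KK$.

The Stanley-Reisner ideal of the Alexander dual
$\Delta^*=\{F\subseteq V: V-F\notin\Delta\}$ is
\[
I_{\Delta^*}=\Big\langle \prod_{v\in V-F}x_v : F\in\Delta\Big\rangle
\subseteq \KK[x_v:v\in V].
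\]
Its Betti numbers are governed by the links in $\Delta$. For integers $j$ and
$m$ we set
\[
b_{j,m}(\Delta)=\sum_{\rho\in\Delta,\ |\rho|=m}
\dim_\KK\Hred_{j-1}(\link_\Delta\rho),
\]
which is zero when $j<0$.

\begin{thm}[Hochster's Formula, dual form; {\cite[Proposition 1]{ER}},
{\cite[Corollary 1.40]{MS}}]\label{Theorem: Hochster}
For all $j\geq 0$ and all $m$ we have
$\beta_{j,n-m}(I_{\Delta^*})=b_{j,m}(\Delta)$.
\end{thm}

Following \cite{Carey}, we call $\Delta$ a \emph{PR complex} of degree type
$\bd$ if $I_{\Delta^*}$ has a pure resolution of degree type $\bd$. By Theorem
\ref{Theorem: Hochster}, this holds exactly when there are integers
$0\leq s_p<\dots<s_0$ with $d_j=s_{j-1}-s_j$ such that
\begin{equation}\label{Equation: PR}
b_{j,m}(\Delta)\neq 0 \iff 0\leq j\leq p \text{ and } m=s_j.
\end{equation}
We call $(s_p,\dots,s_0)$ the \emph{link sizes} of $\Delta$. The shifts of the
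resolution are $c_j=n-s_j$.

\begin{ex}\label{Example: Simplex}
Let $\Delta=\partial\Delta^p$ be the boundary of the $p$-simplex. Then
$I_{\Delta^*}$ is generated by the $p+1$ variables, and is resolved by the
Koszul complex. Hence $\partial\Delta^p$ is PR with degree type $(1,\dots,1)$
and link sizes $(0,1,\dots,p)$.
\end{ex}

\section{The $\psi_t$ Operations}\label{Section: Operations}

\begin{defn}\label{Definition: psi}
Let $\Delta$ be a simplicial complex on $V$ and let $t\geq1$. Introduce a new
vertex $u_\sigma$ for each face $\sigma\in\Delta$ of size $t$. We define
\[
\psi_t(\Delta)=\Delta\ \cup\
\big\{F\cup\{u_\sigma\} : F\subseteq V,\ |\sigma|=t,\ F\cup\sigma\in\Delta\big\}.
\]
\end{defn}

Thus $\psi_t$ attaches a cone with apex $u_\sigma$ to the closed star of each
face $\sigma$ of size $t$.

\begin{ex}\label{Example: Mobius}
Let $\Delta$ be the boundary of the triangle on $\{x,y,z\}$. Then
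$\psi_1(\Delta)$ is the following M\"obius strip, where equally labelled
vertices are identified.
\begin{center}
\begin{tikzpicture}[point/.style={circle,fill=black,inner sep=1.3pt}]
\draw[fill=gray!35] (0,0) rectangle (4.5,1.3);
\draw (0,0)--(1.5,1.3)--(1.5,0);
\draw (1.5,1.3)--(3,0)--(3,1.3);
\draw (3,0)--(4.5,1.3);
\node[point,label=below:$y$] at (0,0) {};
\node[point,label=below:$u_x$] at (1.5,0) {};
\node[point,label=below:$z$] at (3,0) {};
\node[point,label=below:$u_y$] at (4.5,0) {};
\node[point,label=above:$u_y$] at (0,1.3) {};
\node[point,label=above:$x$] at (1.5,1.3) {};
\node[point,label=above:$u_z$] at (3,1.3) {};
\node[point,label=above:$y$] at (4.5,1.3) {};
\end{tikzpicture}
\end{center}
The faces whose links have homology are the empty face, the six interior edges
and the six triangles. The link sizes have changed from $(0,1,2)$ to $(0,2,3)$,
and the degree type from $(1,1)$ to $(2,1)$.
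\end{ex}

We will prove that the same thing happens in general.

\begin{thm}\label{Theorem: psi}
Let $1\leq i\leq p$, and let $\Delta$ be a PR complex with link sizes
$(s_p,\dots,s_0)$ whose degree type $(d_p,\dots,d_1)$ satisfies $d_j=1$ for all
$j<i$. Set $t=s_{i-1}$. Then $\psi_t(\Delta)$ is PR with link sizes
\[
(s_p,\dots,s_i,\ s_{i-1}+1,\dots,s_0+1).
\]
In particular, its degree type is obtained from that of $\Delta$ by adding $1$
to $d_i$.
\end{thm}

\begin{rem}
Theorem \ref{Theorem: psi} takes the place of \cite[Theorem 6.14]{Carey}, which
obtains the same change of degree type from an operation $\phi_i$. That
operation adds a vertex $u_\sigma$ for every face of size \emph{at least} $t$,
and joins these vertices along chains of faces. We keep only those with
$|\sigma|=t$, and join each to the whole star of $\sigma$. For $i=1$ both
operations add a free vertex to every facet. Coning off a single star is a
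standard move: it is the first half of the formal deformation from a complex to
a stellar subdivision (see \cite[Section 3]{Kozlov}).
\end{rem}

\section{Links in $\psi_t(\Delta)$}\label{Section: Links}

In this section $\Delta$ is an arbitrary complex, $t\geq 1$, and
$\tDelta=\psi_t(\Delta)$. Each face of $\tDelta$ is either $\rho$ or
$\rho\cup\{u_\sigma\}$ for some $\rho\in\Delta$.

\begin{lem}\label{Lemma: Links}
Let $\rho\in\Delta$, and set $L=\link_\Delta\rho$ and $k=\binom{|\rho|}{t}$.
\begin{enumerate}
\item If $\rho\cup\{u_\sigma\}$ is a face of $\tDelta$, then its link is $L$
when $\sigma\subseteq\rho$, and is acyclic otherwise.
\item The complex $\tL=\link_{\tDelta}\rho$ satisfies, for every $j$,
\[
\Hred_j(\tL)\cong
\begin{cases}
\Hred_j(L) & \text{if } |\rho|<t,\\
\Hred_{j-1}(L)^{\oplus(k-1)} & \text{if } |\rho|\geq t.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
For each $\sigma\in\Delta$ of size $t$, let
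\[
L_\sigma=\{F\in L : F\cup\rho\cup\sigma\in\Delta\}.
\]
If $\sigma\subseteq\rho$ then $L_\sigma=L$. Otherwise choose
$v\in\sigma-\rho$. Then $F\in L_\sigma$ implies $F\cup\{v\}\in L_\sigma$, so
$L_\sigma$ is either void or a cone, and is acyclic. No face of $\tDelta$
contains two new vertices, so the link of a face $\rho\cup\{u_\sigma\}$ is
exactly $L_\sigma$. This gives (1).

The faces of $\tL$ are those of $L$, together with the sets $F\cup\{u_\sigma\}$
for $F\in L_\sigma$. Hence $\Cred(\tL)$ is the mapping cone of the map
$\bigoplus_\sigma\Cred(L_\sigma)\to\Cred(L)$ given by the inclusions. The $k$
summands with $\sigma\subseteq\rho$ are copies of $\Cred(L)$, and the others
have no homology. The long exact sequence of the mapping cone is therefore
\[
\cdots\to\Hred_j(L)^{\oplus k}\xrightarrow{\ \Sigma\ }\Hred_j(L)\to\Hred_j(\tL)
\to\Hred_{j-1}(L)^{\oplus k}\xrightarrow{\ \Sigma\ }\Hred_{j-1}(L)\to\cdots,
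\]
where $\Sigma$ adds the coordinates. If $|\rho|<t$ then $k=0$, and
$\Hred_j(\tL)\cong\Hred_j(L)$. If $|\rho|\geq t$ then $k\geq1$, so $\Sigma$ is
surjective and $\Hred_j(\tL)\cong\ker\Sigma\cong\Hred_{j-1}(L)^{\oplus(k-1)}$.
This gives (2).
\end{proof}

\begin{cor}\label{Corollary: Betti}
For all $j$ and $m$ we have
\[
b_{j,m}(\tDelta)=
\begin{cases}
b_{j,m}(\Delta) & \text{if } m<t,\\[2pt]
\binom{m-1}{t}\,b_{j,m-1}(\Delta)+\Big(\binom{m}{t}-1\Big)\,b_{j-1,m}(\Delta)
& \text{if } m\geq t.
\end{cases}
\]
\end{cor}

\begin{proof}
Sum Lemma \ref{Lemma: Links} over the faces of $\tDelta$ of size $m$. A face
$\rho\cup\{u_\sigma\}$ contributes only if $\sigma\subseteq\rho$. This is
impossible when $m<t$, and when $m\geq t$ each $\rho\in\Delta$ of size $m-1$
contains $\binom{m-1}{t}$ such faces $\sigma$. The remaining terms come from the
faces of $\Delta$ of size $m$, by part (2).
\end{proof}

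\section{Proving Theorems \ref{Theorem: psi} and \ref{Theorem: Main}}
\label{Section: Proof}

\begin{proof}[Proof of Theorem \ref{Theorem: psi}]
Note that $t=s_{i-1}>s_i\geq0$. The coefficients $\binom{m-1}{t}$ and
$\binom{m}{t}-1$ in Corollary \ref{Corollary: Betti} are both zero for $m=t$,
and both positive for $m>t$. By Equation \eqref{Equation: PR}, it follows that
$b_{j,m}(\psi_t(\Delta))\neq0$ precisely in the following cases.
\begin{enumerate}
\item $m<t$ and $b_{j,m}(\Delta)\neq0$. That is, $i\leq j\leq p$ and $m=s_j$.
\item $m>t$ and $b_{j,m-1}(\Delta)\neq0$. That is, $0\leq j<i$ and $m=s_j+1$.
\item $m>t$ and $b_{j-1,m}(\Delta)\neq0$. That is, $1\leq j<i$ and $m=s_{j-1}$.
\end{enumerate}
For $1\leq j<i$ we have $s_{j-1}=s_j+d_j=s_j+1$, so the third case is contained
in the second. The first two cases give the stated link sizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}]
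We construct a PR complex of degree type $\bd$ by induction on
$\sum_j(d_j-1)$. If every $d_j$ equals $1$, take $\partial\Delta^p$. Otherwise
let $i$ be the least index with $d_i>1$. By induction there is a PR complex of
degree type $(d_p,\dots,d_{i+1},d_i-1,1,\dots,1)$, and Theorem
\ref{Theorem: psi} turns it into a PR complex $\Delta$ of degree type $\bd$.
The Alexander dual $\Delta^*$ is the complex we want.
\end{proof}

\begin{rem}\label{Remark: Explicit}
The induction unwinds to a formula. Let $t_1<\dots<t_r$ be the integers between
$0$ and $d_p+\dots+d_1$ that are missing from the list of partial sums
$0,\ d_p,\ d_p+d_{p-1},\ \dots,\ d_p+\dots+d_1$. Then the complex constructed
above is
\[
\Delta=\psi_{t_r}\cdots\psi_{t_2}\psi_{t_1}(\partial\Delta^p).
\]
This does not involve $\KK$. Neither do the Betti numbers of $I_{\Delta^*}$,
since Corollary \ref{Corollary: Betti} computes them from those of the Koszul
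complex.
\end{rem}

\begin{ex}
For $\bd=(1,2,1)$ the partial sums are $0,1,3,4$, so
$\Delta=\psi_2(\partial\Delta^3)$. This complex has $4+6=10$ vertices, and
Corollary \ref{Corollary: Betti} gives the resolution
\[
0\to R(-10)\to R(-9)^4\to R(-7)^{14}\to R(-6)^{12}\to I_{\Delta^*}\to0.
\]
\end{ex}

\section{Future Directions}\label{Section: Future}

Carey asks for the least number of vertices of a PR complex of each degree type
\cite[Question 5.1]{Carey}. Our construction does not answer this. For the
degree type $(3,1)$ it gives $\psi_2\psi_1(\partial\Delta^2)$, which has $18$
vertices, while his cycle complex of that type has $7$. Since $\psi_t$ spends a
separate vertex on every face of size $t$, one might try to let several faces
share a vertex. This suggests a weaker form of his question.

\begin{qu}
For fixed $p$, is every degree type $(d_p,\dots,d_1)$ realised by a PR complex
whose number of vertices is bounded by a polynomial in $d_p+\dots+d_1$?
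\end{qu}

\end{document}
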